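\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\newcommand{\op}{\mathrm{op}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\F}{\mathbb{F}_3}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Sample size requirements of the graphical lasso]{Sample size requirements of the graphical lasso for high-dimensional Gaussian graphical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The graphical lasso is the standard tool to infer a network of conditional dependencies between $p$ Gaussian variables. However, when the sample size $n$ is smaller than the number of edges, its known guarantees for network recovery require an irrepresentability condition. For nodewise regression, bounded degrees and bounded eigenvalues are enough. We prove that they are not enough for the graphical lasso, and we identify the quantity that controls its sample size in the worst case. This quantity is a volume $V$, which counts the vertices around a vertex with exponentially decreasing weights. Without any irrepresentability condition, a number of observations of order $V\log p$ suffices. On lattices $V$ is bounded and the estimator is rate optimal. For a block-diagonal covariance matrix, $V$ is at most the size of the largest block. A lower bound shows that the dependence on $V$ is nearly sharp. In particular, for every $\alpha>0$ there are connected networks of bounded degree, with edges of constant strength and all eigenvalues as close to $1$ as desired, on which $p^{1-\alpha}$ observations are too few: for every penalty above the noise level, no thresholding of the estimate recovers the graph. If unequal variances are allowed, no penalty at all is consistent in spectral norm.
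\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Gaussian graphical model encodes the conditional dependencies between $p$ variables by the non-zero coefficients of the precision matrix $\Theta=\Sigma^{-1}$. The most widely used estimator of this matrix is the graphical lasso, which maximizes the log-likelihood under an $\ell_1$ penalty \cite{YL07,BEGd08,FHT08}. It is routinely applied when the sample size $n$ is much smaller than $p$. The usual justification is an analogy with regression. If each variable has a bounded number of neighbors and the eigenvalues of $\Sigma$ are bounded away from zero and infinity, nodewise regression \cite{MB06,SZ13} and the CLIME estimator \cite{CLL11} can estimate $\Theta$ at rate $\sqrt{\log p/n}$, entrywise and in spectral norm. This rate is minimax \cite{CLZ16}. After thresholding, these estimators recover the graph from $O(\log p)$ observations, provided the edges have constant strength.

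No such result is available for the graphical lasso. Under eigenvalue bounds alone, \cite{RBLZ08} and \cite{LF09} have obtained error bounds that involve the total number $s$ of non-zero coefficients and vanish only when $n\gg s\log p$. For a connected network this requires $n\gg p$. The bounds of \cite{RWRY11} hold for $n$ of order $\log p$, but assume an irrepresentability condition on $\Sigma\otimes\Sigma$; see \cite{JvdG18} for a review. The condition can be avoided with a non-convex penalty \cite{LW17}, or if one accepts a slow rate in Kullback-Leibler loss \cite{ZL18}. On the negative side, \cite{Mei08} has given an example with four variables in which the support of the estimate is wrong. The estimate is still consistent there, so that thresholding repairs it. The failures reported by \cite{HLCH16} and \cite{KKMM20} concern ill-conditioned models. To our knowledge, it has remained open whether the graphical lasso is consistent for sparse and well-conditioned networks when $n\ll p$.

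This question also underlies two-step procedures. \cite{WFS11} and \cite{MH12} have shown that the graphical lasso splits along the connected components of the thresholded sample covariance matrix. \cite{TWS15} and Devijver and Gallopin \cite{DG15} have proposed to select a block-diagonal structure first, and then to run the graphical lasso within each block. The theory of \cite{DG15} concerns density estimation in the first step. The second step is supported by simulations, which suggest that reducing the problem to small blocks is what makes network inference possible from few observations. It is not clear a priori why the size of a block should matter if its network is already sparse.

In this paper, we show that it does matter, and we quantify how much. We associate with each network a volume $V$, which is at most the size of its largest block and is bounded for lattices. We first prove that for bounded degrees and eigenvalues, the entrywise error of the graphical lasso with penalty $\lambda$ is at most of order $\lambda+\lambda^2V$. No irrepresentability condition is needed. Our main result is that the second term is real. We construct networks of bounded degree, with a covariance matrix arbitrarily close to the identity, for which the error does not vanish as long as $n\le V^{1-\alpha}\log p$. Here $\alpha>0$ is arbitrary, and the network may be a single block of size $p$. The graphical lasso can therefore need $p^{1-\alpha}$ observations where nodewise regression needs $O(\log p)$, and the requirement of \cite{RBLZ08} cannot be improved by any power of $p$.

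Section~\ref{sec:method} recalls the estimator and defines the volume. Section~\ref{sec:results} states the upper and lower bounds. Section~\ref{sec:examples} applies them to block-diagonal and spatial networks, and Section~\ref{sec:discussion} discusses their scope. The proofs are gathered in the Appendix.

\section{The graphical lasso and the volume of a network}\label{sec:method}

Let $\y_1,\ldots,\y_n$ be independent observations with centered normal density $\phi_p(0,\Sigma)$. Let $S=n^{-1}\sum_i\y_i\y_i^\top$, $W=S-\Sigma$ and $\Theta=\Sigma^{-1}$. The network $G$ has an edge between $i\ne j$ when $\Theta_{ij}\neq0$. We denote by $d$ a bound on the number of non-zero coefficients in each row of $\Theta$, and by $s$ their total number, the diagonal being included in both. For a matrix $A$, we write $\|A\|_\infty=\max_{i,j}|A_{ij}|$, and $\|A\|_\op$ is the spectral norm. Row and column sums always refer to absolute values.

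For $\lambda>0$, the graphical lasso is
\begin{equation}\label{glasso}
\hat\Theta_\lambda=\underset{\Theta'\succ0}{\operatorname{argmin}}\Big\{\tr(S\Theta')-\log\det\Theta'+\lambda\sum_{i\ne j}|\Theta'_{ij}|\Big\}.
\end{equation}
The minimizer exists and is unique as soon as $S$ has a positive diagonal \cite{RWRY11}. It is the only positive definite matrix whose inverse $\hat\Sigma_\lambda$ satisfies
\begin{equation}\label{kkt}
\hat\Sigma_\lambda=S+\lambda Z,\qquad Z_{ii}=0,\quad \|Z\|_\infty\le1,\quad Z_{ij}=\sign(\hat\Theta_\lambda)_{ij}\ \text{ if } i\neq j,\ (\hat\Theta_\lambda)_{ij}\ne0 .
\end{equation}
The \emph{screening rule} of \cite{WFS11,MH12} follows from \eqref{kkt}. If $|S_{ij}|\le\lambda$ for all $i\in I$ and $j\notin I$, then $\hat\Theta_\lambda$ is block-diagonal, and its block on $I$ is the graphical lasso computed from the variables in $I$.

The penalty is usually taken just above the noise level $\|W\|_\infty$. If $y_i,y_j$ are jointly normal with unit variances and correlation $\varrho$, then $y_iy_j$ has variance $1+\varrho^2$, and Bernstein's inequality gives
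\begin{equation}\label{bernstein}
\mathbb{P}(|W_{ij}|\ge t)\le2\exp\Big(-\frac{nt^2}{2(1+\varrho^2+C_1t)}\Big)
\end{equation}
for an absolute constant $C_1$. Throughout, $C_0$ is a sufficiently large absolute constant. For unit variances and $n\ge C_0\log p$, \eqref{bernstein} shows that $\|W\|_\infty\le3\sqrt{\log p/n}$ with probability at least $1-2p^{-1/5}$.

Suppose that the eigenvalues of $\Theta$ lie in $[1/\kappa,\kappa]$. We define the \emph{volume} of the network by
\begin{equation}\label{volume}
V=\max_{1\le i\le p}\ \sum_{j=1}^p\exp\big(-\gamma\dist(i,j)\big),\qquad \gamma=\frac1{4\kappa^2},
\end{equation}
where $\dist$ is the graph distance in $G$, which is infinite between different components. Thus $V$ is at most the size of the largest block of $\Sigma$. It is much smaller if the balls of $G$ grow slowly.

\section{Theoretical results for non-asymptotic network inference}\label{sec:results}

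We begin with an upper bound. It is deterministic, and assumes nothing on the model beyond degree and eigenvalue bounds.

\begin{theorem}\label{thm:upper}
Suppose that the eigenvalues of $\Theta$ lie in $[1/\kappa,\kappa]$, and that
\[
\tfrac43\|S-\Sigma\|_\infty\le\lambda\le\frac1{144\,\kappa^3d}.
\]
Then, for a constant $C$ depending only on $\kappa$,
\begin{align}
\|\hat\Theta_\lambda-\Theta\|_\infty&\le Cd\,(\lambda+\lambda^2V),\label{up1}\\
\|\hat\Theta_\lambda-\Theta\|_\op&\le Cd\,\lambda V,\label{up2}\\
\KL\big(\phi_p(0,\Sigma),\phi_p(0,\hat\Sigma_\lambda)\big)&\le Cs\lambda^2 .\label{up3}
\end{align}
\end{theorem}

The proof is given in Section~\ref{app:upper}. It is the usual basic inequality for $\ell_1$ penalties, localized by exponential weights in the manner of Combes and Thomas \cite{CT73}; see also \cite{DMS84} for the decay of inverses of sparse matrices.

For unit variances we may take $\lambda=4\sqrt{\log p/n}$, and the assumption holds with high probability once $n$ is a large multiple of $d^2\log p$. The bound \eqref{up3} then gives the fast rate $s\log p/n$ on every network, even when $n\ll p$. In this average sense the graphical lasso always behaves well. Network recovery needs the uniform bound \eqref{up1}, in which the volume appears. The next theorem shows that it has to appear.

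\begin{theorem}\label{thm:lower}
Let $\alpha\in(0,1)$ and $\varepsilon_0\in(0,1/2]$. There are constants $d$, $k_0$ and $c>0$, depending only on $\alpha$ and $\varepsilon_0$, such that for all $k_0\le k\le p$ there is a covariance matrix $\Sigma$ with the following properties.
\begin{enumerate}
\item[(a)] It has unit diagonal, and its eigenvalues lie in $[1-\varepsilon_0,1+\varepsilon_0]$.
\item[(b)] Each row of $\Theta$ has at most $d$ non-zero coefficients, all of modulus at least $c$. The network consists of a connected component with $k$ vertices and of $p-k$ isolated vertices.
\item[(c)] If $C_0\log p\le n\le k^{1-\alpha}\log p$, then with probability at least $1-6p^{-1/5}$, simultaneously for all $\lambda\ge3\sqrt{\log p/n}$,
\begin{equation}\label{low}
\|\hat\Theta_\lambda-\Theta\|_\infty\ge c
\qquad\text{and}\qquad
\max_{\Theta_{ij}=0}|(\hat\Theta_\lambda)_{ij}|\ \ge\min_{i\ne j,\ \Theta_{ij}\ne0}|(\hat\Theta_\lambda)_{ij}| .
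\end{equation}
\end{enumerate}
\end{theorem}

The second inequality in \eqref{low} says that no threshold applied to $\hat\Theta_\lambda$ returns the true graph. Since it holds for all these penalties at once, neither the penalty nor the threshold can be tuned to avoid the failure, even with knowledge of $\Theta$. As $V\le k$, Theorems~\ref{thm:upper} and~\ref{thm:lower} match up to the exponent $\alpha$.

The proof is given in Sections~\ref{app:model} and~\ref{app:lower}. It exhibits the solution of \eqref{glasso} by the primal-dual witness method of \cite{Wai09,RWRY11}, but on a support much larger than the true one. The mechanism is a cascade of false edges. The vector $(-2,1,1)$ has mean zero, whereas its vector of signs does not. We arrange groups of variables along trees, and correlate the mean of each group with a pattern of this type on its parent group. Since the patterns have mean zero, true correlations stop after one step. By \eqref{kkt}, however, the penalty shifts the fitted covariance by a pattern of \emph{signs}, whose mean is not zero. Edges fitted between groups of two different trees therefore force false edges between their parents. A parent can carry many orthogonal patterns at no cost in the eigenvalues, so the number of false edges at a vertex is multiplied at each level. When it reaches the order of $\lambda^{-2}$, these edges of size $\lambda$ produce a false coefficient of constant size.

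A penalty below the noise level overfits. If the variances are allowed to differ by a constant factor, the two kinds of failure cover every penalty.

\begin{corollary}\label{cor:all}
Let $\alpha\in(0,1)$. There are constants $d$, $\kappa$ and $c>0$ such that, for all large $p$, some precision matrix $\Theta$ with at most $d$ non-zero coefficients per row and eigenvalues in $[1/\kappa,\kappa]$ satisfies
\[
\mathbb{P}\Big(\inf_{\lambda>0}\|\hat\Theta_\lambda-\Theta\|_\op\ge c\Big)\longrightarrow1\qquad(p\to\infty),
\]
uniformly over $C_0\log p\le n\le p^{1-\alpha}$.
\end{corollary}

On the same class of models, the minimax rate in spectral norm is $\sqrt{\log p/n}$ \cite{CLL11,CLZ16}. The graphical lasso thus fails to be consistent over almost the whole high-dimensional regime in which consistency is possible.

\section{Examples of networks}\label{sec:examples}

In this section the variances are equal to one, $\kappa$ and $d$ are fixed, and the non-zero coefficients of $\Theta$ have modulus at least a fixed $\theta>0$. We take $\lambda=4\sqrt{\log p/n}$. By \eqref{up1}, thresholding $\hat\Theta_\lambda$ at $\theta/2$ recovers the network with probability at least $1-2p^{-1/5}$ as soon as
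\begin{equation}\label{suff}
n\ge C(\kappa,d,\theta)\,V\log p .
\end{equation}

\subsection{Block-diagonal networks}
If the blocks have at most $k$ variables, then $V\le k$, and $O(k\log p)$ observations suffice. By Theorem~\ref{thm:lower}, $k^{1-\alpha}\log p$ observations may be too few. Knowing the partition does not remove the obstacle, since Theorem~\ref{thm:lower} with $p=k$ applies to the graphical lasso run on the block alone, with its own penalty. For the second step of the procedures of \cite{TWS15,DG15}, the size of the blocks is therefore the right worst-case measure of difficulty, even when the network within each block has bounded degree.

\subsection{Spatial networks}
Suppose that every ball of radius $r$ in $G$ has at most $A(1+r)^a$ vertices. This covers lattices of any fixed dimension and banded precision matrices. Then $V\le A\sum_{r\ge0}(1+r)^ae^{-\gamma r}$ does not depend on $p$. The network is recovered from $O(\log p)$ observations, and \eqref{up1} and \eqref{up2} give the rate $\sqrt{\log p/n}$ entrywise and in spectral norm. This holds whether or not the irrepresentability condition is satisfied. The same conclusion holds for any fixed subexponential bound on the growth of balls. Exponential growth, as in trees and expanders, is thus necessary for the failure described in Theorem~\ref{thm:lower}.

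\section{Discussion}\label{sec:discussion}

We have determined, up to an arbitrarily small exponent, how many observations the graphical lasso needs for sparse and well-conditioned networks. The answer depends on the growth of the network, and ranges from $\log p$ to nearly $p$. The obstacle is specific to the estimator, because nodewise methods recover the same networks from $O(\log p)$ observations. When the blocks found by a two-step procedure remain large, this gives a reason to use a nodewise method within them.

The lower bound is a worst-case statement. The degree in our construction is a very large constant, which grows as $\alpha$ decreases, and we do not claim that the cascade occurs in typical data. Two questions are left open. First, for penalties below $3\sqrt{\log p/n}$ we prove inconsistency in spectral norm with unequal variances, but we do not rule out that some rescaling and thresholding of the overfitted estimate recovers the graph. Second, we do not know the best exponent for a given small degree.

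\section{Appendix: Theoretical proofs}

Section~\ref{app:model} constructs the models used for the lower bound and studies the linearized optimality conditions on them. Section~\ref{app:upper}, which is independent of it, proves Theorem~\ref{thm:upper}. Section~\ref{app:lower} proves Theorem~\ref{thm:lower}, and Section~\ref{app:cor} proves Corollary~\ref{cor:all}.

\subsection{Model collection and linearization}\label{app:model}

Put $\varepsilon=\varepsilon_0/2$. We choose successively a power $M$ of $3$, an integer $N$, and a power $q$ of $3$ such that
\begin{equation}\label{param}
H:=\frac{\varepsilon^2\sqrt M}2\ge80,\qquad
\zeta:=\sqrt{\frac2N}\le\frac1{500H\sqrt M},\qquad
\log q>(1-\alpha)\log(NMq).
\end{equation}
Let $m=Mq=3^r$. A further parameter $0<\beta\le\min(\varepsilon,1/100)$ will be fixed later. In Sections~\ref{app:model} and~\ref{app:lower}, $O(\cdot)$ hides constants depending only on $\varepsilon,M,N,q$. Applied to a matrix, it is an entrywise bound.

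\subsubsection{Construction of the models}
For a \emph{label} $\ell\in\F^r$, define a vector $\pi_\ell$ indexed by $(z_0,z)\in\F\times\F^r$ by
\[
\pi_\ell(z_0,z)=1-3\cdot\mathbf 1\{z_0+\langle\ell,z\rangle=0\}.
\]
It equals $1$ on two thirds of the $3m$ indices and $-2$ on the others. So it has mean $0$ and mean square $2$, and its signs have mean $1/3$. For $\ell\ne\ell'$, the two linear forms involved are independent, so $\pi_\ell$ and $\pi_{\ell'}$ are orthogonal. We also let $\pi=(-2,1,1)$.

For each $T\ge1$ we build a model $\Gamma_T$ from a left tree and a right forest. Roots are at level $T$ and leaves at level $0$.
\begin{itemize}
\item Each node $v$ of the left tree carries $3m$ variables, indexed by $\F\times\F^r$. If $v$ is not a leaf, it has a \emph{group} of $N$ children for each of the $m$ labels.
\item The right forest has $q^T$ trees. Each node $w$ carries $3$ variables. If $w$ is not a leaf, it has a single group of $NM$ children.
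\end{itemize}
We denote by $L$ and $R$ the sets of left and right variables. There are $O((NMq)^T)$ variables in all.

Each right node $w$ is attached to a left node $f(w)$ of the same level and to a label $\ell(w)$. All right roots are attached to the left root and to the label $0$. The children of $w$ are sent by $f$ to the group of $f(w)$ with label $\ell(w)$, with $M$ of them going to each node of this group. Suppose that at level $t\ge1$ each pair $(v,\ell)$ has either $q^t$ right nodes attached to it or none. Then a left node of level $t-1$ receives either $Mq^t=mq^{t-1}$ right nodes or none, and we share them equally among its $m$ labels. The same property then holds at level $t-1$. In particular, distinct right leaves are attached to distinct pairs $(v,\ell)$. Note also that $f$ maps the parent of $w$ to the parent of $f(w)$.

For a left node $v$, let $e_v$ and $u_{v,\ell}$ be the unit vectors supported on $v$ and positively proportional to the all-ones vector and to $\pi_\ell$. If $v$ is not a leaf, let $g_{v,\ell}=N^{-1/2}\sum_{v'}e_{v'}$, the sum being over its group with label $\ell$. Define $e_w$, $u_w$ and $g_w$ for right nodes in the same way, with $\pi$ and $NM$ in place of $\pi_\ell$ and $N$. The vectors $u$ and $g$ together form an orthonormal family. Writing $a\odot a'=aa'^\top+a'a^\top$, we set
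\begin{gather*}
\Sigma_L=I+\varepsilon\sum_{v\text{ not a leaf}}\sum_\ell g_{v,\ell}\odot u_{v,\ell},\qquad
\Sigma_R=I+\varepsilon\sum_{w\text{ not a leaf}}g_w\odot u_w,\\
B=\sum_{w\text{ leaf}}u_{f(w),\ell(w)}\odot u_w,\qquad
\Sigma=(\Sigma_L\oplus\Sigma_R)-\beta B .
\end{gather*}
Thus $\Sigma=I+\sum\tau\,a\odot a'$, where $\tau\in\{\varepsilon,-\beta\}$ and no vector of the orthonormal family is used twice. Its eigenvalues lie in $[1-\varepsilon,1+\varepsilon]$, and
\begin{equation}\label{inverse}
\Theta=I+\sum\frac{\tau^2(aa^\top+a'a'^\top)-\tau\,a\odot a'}{1-\tau^2}.
\end{equation}
We write $\Theta_L=\Sigma_L^{-1}$ and $\Theta_R=\Sigma_R^{-1}$. The following facts are read from these formulas.
\begin{enumerate}
\item[(F1)] The matrices $\Sigma,\Theta,\Sigma_L,\Sigma_R,\Theta_L,\Theta_R$ have $O(1)$ non-zero coefficients per row, each of size $O(1)$. The matrix $\Theta-(\Theta_L\oplus\Theta_R)$ has row sums $O(\beta)$. The coefficients of $\Theta$ belong to a finite set that does not depend on $T$, and its graph is connected.
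\item[(F2)] The block of $\Sigma$ on each node is the identity. The only other non-zero blocks of $\Sigma_L$ and $\Sigma_R$ join a parent to a child. Their row and column sums are at most $\zeta$ in $\Sigma_L$, and at most $\zeta/\sqrt M$ in $\Sigma_R$. All off-diagonal coefficients of $\Sigma$ have modulus at most $1/100$.
\item[(F3)] Let $i_\star=(0,0)$ and $j_\star=(0,z)$, with $z\ne0$, be two variables of the left root. Then $\Theta_{i_\star j_\star}=0$. Indeed, this coefficient is proportional to $\sum_\ell\pi_\ell(0,0)\pi_\ell(0,z)=-2\sum_\ell\pi_\ell(0,z)=0$.
\end{enumerate}

A \emph{family} consists of a node and one of its groups of children. Let $\cC$ be the set of pairs of variables that belong to a common family, including the diagonal pairs. The \emph{link} of a right node $w$ is the block $f(w)\times w$, which has $9m$ entries. Let $\cA$ be the union of $\cC$, the links and their transposes. By \eqref{inverse}, $\Theta$ is supported on $\cA$, and $\Theta_L$ and $\Theta_R$ are supported on $\cC$. We put
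\[
P_w=\pi_{\ell(w)}\pi^\top .
\]
Its entries belong to $\{1,-2,4\}$, have mean $0$, and have squares summing to $36m$. Its signs have mean $1/9$. On the link of $w$, the matrix $\Theta$ equals $\beta P_w/(6\sqrt m(1-\beta^2))$ if $w$ is a leaf, and vanishes otherwise.

\subsubsection{Linearization within each side}

\begin{lemma}\label{lem:within}
Let $a$ be a symmetric matrix on $L$ supported on $\cC$, and let $X=\Sigma_La\Sigma_L$. Then $|X_{ij}|\le3\zeta\max_{\cC}|X|$ for all $(i,j)\notin\cC$. The same holds on $R$.
\end{lemma}

\begin{proof}
The blocks of $X$ between different trees vanish. Let $v_1,v_2$ be nodes of the same tree that are not in a common family. Families are glued along single nodes in a tree-like way, so some third node $v_0$ separates $v_1$ from $v_2$ in the graph $\cC$. For small $t$, the matrix $\Theta_L+ta$ is positive definite and supported on $\cC$. By the Markov property, the blocks of its inverse $\Lambda$ satisfy $\Lambda_{12}=\Lambda_{10}\Lambda_{00}^{-1}\Lambda_{02}$. At $t=0$ we have $\Lambda=\Sigma_L$, $\Lambda_{00}=I$ and $d\Lambda/dt=-X$. Differentiating gives
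\[
X_{12}=X_{10}\Sigma_{02}+\Sigma_{10}X_{02}-\Sigma_{10}X_{00}\Sigma_{02}.
\]
By (F2), $\|X_{12}\|_\infty\le3\zeta\|X\|_\infty$. As $3\zeta<1$, the maximum $\|X\|_\infty$ is attained on $\cC$.
\end{proof}

\subsubsection{Linearization across the two sides}
For an $L\times R$ matrix $X$, let $X_w$ be its block on the link of $w$, and let $\bar X_w$ be the mean of the entries of this block. Let $\mu_w(X)$ be the mean of $\bar X_{w'}$ over the children $w'$ of $w$, with $\mu_w(X)=0$ if $w$ is a leaf.

\begin{lemma}\label{lem:across}
Let $b$ be an $L\times R$ matrix supported on the links, let $X=\Sigma_Lb\Sigma_R$, and let $x=\max_w\|X_w\|_\infty$. Then, for every right node $w$,
\begin{equation}\label{solve}
\|b_w-X_w+H\mu_w(X)P_w\|_\infty\le15Hx/N .
\end{equation}
Moreover, the entries of $X$ outside the links have modulus at most $x/25$.
\end{lemma}

\begin{proof}
By (F2), the block of $X$ on $v\times w$ is
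\begin{equation}\label{expand}
\sum_{w'}(\Sigma_L)_{v,f(w')}\,b_{w'}\,(\Sigma_R)_{w',w},
\end{equation}
where $w'$ ranges over $w$, its parent $w^+$ and its children. Put $\tilde b_w=\tr(P_w^\top b_w)/(36m)$, and define $\tilde X_w$ likewise. Then
\[
e_{f(w)}^\top b\,e_w=3\sqrt m\,\bar b_w,\qquad u_{f(w),\ell(w)}^\top b\,u_w=6\sqrt m\,\tilde b_w .
\]
Take $v=f(w)$ in \eqref{expand}. Each child $w'$ of $w$ contributes
\[
\frac{\varepsilon^2}{N\sqrt M}\cdot3\sqrt m\,\bar b_{w'}\cdot\frac{P_w}{6\sqrt m}.
\]
The parent contributes the constant block with entries $h\tilde b_{w^+}$, where $h=2\varepsilon^2/(N\sqrt M)$. Hence, with $\tilde b_{w^+}=0$ at the roots and $J$ the all-ones block,
\begin{equation}\label{recursion}
X_w=b_w+H\mu_w(b)P_w+h\,\tilde b_{w^+}J .
\end{equation}
Since $P_w$ has mean zero, this gives
\[
\bar X_w=\bar b_w+h\tilde b_{w^+},\qquad \tilde X_w=\tilde b_w+H\mu_w(b).
\]
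We have $|\bar X_w|\le x$, $|\tilde X_w|\le x$ and $h\le hH\le1/N$. Therefore
\[
\max_w|\bar b_w|\le x+h\big(x+H\max_w|\bar b_w|\big).
\]
It follows that $|\bar b_w|\le2x$, then $|\tilde b_w|\le3Hx$, and then $h|\tilde b_w|\le3x/N$ for all $w$. In particular $|\mu_w(b)-\mu_w(X)|\le3x/N$. Substituting in \eqref{recursion}, the left side of \eqref{solve} is at most $3(4H+1)x/N$. This proves \eqref{solve}, and shows that $\|b\|_\infty\le6Hx$.

Now take $v\ne f(w)$ in \eqref{expand}. By (F2), the terms $w'=w$ and $w'=w^+$ are each at most $\zeta\|b\|_\infty$. A child $w'$ contributes only if $f(w')$ is $v$ or the parent of $v$, because $v$ is not the parent $f(w)$ of $f(w')$. The level of $w'$ allows at most one of these two nodes. So at most $M$ children contribute, each at most $\zeta\|b\|_\infty/\sqrt M$. By \eqref{param}, the total is at most $3\sqrt M\zeta\cdot6Hx\le x/25$.
\end{proof}

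\subsection{Upper bound: proof of Theorem~\ref{thm:upper}}\label{app:upper}

We drop the index $\lambda$, and set
\[
\Delta=\hat\Theta-\Theta,\qquad E=\hat\Sigma-\Sigma=-\hat\Sigma\Delta\Sigma,\qquad Q=\Delta\hat\Sigma\Delta\succeq0 .
\]
Expanding the product that defines $Q$ gives
\begin{equation}\label{Qid}
\Delta=Q-\Theta E\Theta .
\end{equation}
By \eqref{kkt}, $E=W+\lambda Z$. So $\|E\|_\infty\le2\lambda$, and $\Delta_{ij}E_{ij}\ge\lambda|\Delta_{ij}|/4$ whenever $\Theta_{ij}=0$.

\subsubsection{A weighted basic inequality}
Let $(r_i)$ be integers that differ by at most one along each edge of $G$. Put $\omega_i=e^{-\gamma r_i}$ and $\Omega=\operatorname{diag}(\sqrt{\omega_i})$. We have
\[
\sum_{i,j}\omega_i\Delta_{ij}E_{ij}=\tr(\Omega^2\Delta E)=-\tr\big(\Omega Q\Omega\cdot\Omega^{-1}\Sigma\Omega\big).
\]
The matrix $\Theta$ is block tridiagonal with respect to the level sets of $r$. Its block superdiagonal and block subdiagonal parts each have spectral norm at most $\kappa$, and conjugation by $\Omega$ multiplies them by $e^{\pm\gamma/2}$. Hence $\Theta_\omega=\Omega^{-1}\Theta\Omega$ satisfies $\|\Theta_\omega-\Theta\|_\op\le2\gamma\kappa=1/(2\kappa)$. For $z=\Theta_\omega x$ we deduce
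\[
z^\top\Omega^{-1}\Sigma\Omega\,z=x^\top\Theta_\omega x\ge\frac{|x|^2}{2\kappa}\ge\frac{|z|^2}{8\kappa^3}.
\]
Let $\mathcal Q=\sum_i\omega_iQ_{ii}$ and $\mathcal N=\sum_{i,j}\omega_i|\Delta_{ij}|$. Since $\Omega Q\Omega\succeq0$, we obtain
\begin{equation}\label{basic}
\frac{\mathcal Q}{8\kappa^3}+\frac\lambda4\,\mathcal N\le\frac{9\lambda}4\sum_{\Theta_{ij}\ne0}\omega_i|\Delta_{ij}| .
\end{equation}

\subsubsection{Control of the true support}
Write $\hat\Theta=\Theta^{1/2}A\Theta^{1/2}$, so that
\[
\Delta=\Theta^{1/2}(A-I)\Theta^{1/2},\qquad Q=\Theta^{1/2}(A-I)^2A^{-1}\Theta^{1/2}.
\]
Split $\Delta=\Delta'+\Delta''$ according to whether the eigenvalues of $A$ are at most $2$ or larger than $2$. Comparing eigenvalues gives $\Delta'\Sigma\Delta'\preceq2Q$ and $0\preceq\Delta''\preceq2Q$. Hence
\[
\sum_j(\Delta'_{ij})^2\le2\kappa Q_{ii},\qquad|\Delta''_{ij}|\le Q_{ii}+Q_{jj}.
\]
Let $d_i$ be the number of non-zero coefficients in row $i$ of $\Theta$, and let $\mathcal D=\sum_i\omega_id_i$. We use the Cauchy-Schwarz inequality for $\Delta'$, and the bound $\omega_i\le3\omega_j$ along edges for $\Delta''$. This yields
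\[
\sum_{\Theta_{ij}\ne0}\omega_i|\Delta_{ij}|\le\sqrt{2\kappa\mathcal Q\mathcal D}+4d\,\mathcal Q .
\]
As $9\lambda d\le1/(16\kappa^3)$, the last term is absorbed by the left side of \eqref{basic}. Therefore
\begin{equation}\label{local}
\mathcal Q\le C\lambda^2\mathcal D,\qquad\mathcal N\le C\lambda\mathcal D .
\end{equation}

\subsubsection{Conclusion}
Fix $i$, take $r_j=\min(\dist(i,j),t)$, and let $t\to\infty$. Then \eqref{local} gives
\[
Q_{ii}\le C\lambda^2dV,\qquad\sum_j|\Delta_{ij}|\le C\lambda dV .
\]
The second inequality implies \eqref{up2}, since $\Delta$ is symmetric. The rows of $\Theta$ have sums at most $\kappa\sqrt d$, so $\|\Theta E\Theta\|_\infty\le2\kappa^2d\lambda$. Together with \eqref{Qid} and $\|Q\|_\infty=\max_iQ_{ii}$, this proves \eqref{up1}. Finally, $r\equiv0$ gives $\tr Q\le C\lambda^2s$. The divergence in \eqref{up3} equals
\[
\tfrac12\big(\tr A-p-\log\det A\big)\le\tfrac12\tr(A+A^{-1}-2I)=\tfrac12\tr(\Sigma Q)\le\tfrac\kappa2\tr Q,
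\]
which proves \eqref{up3}. \qed

\subsection{Lower bound: proof of Theorem~\ref{thm:lower}}\label{app:lower}

We first solve \eqref{glasso} on one model $\Gamma_T$, when $\delta=\lambda^2q^T$ is a small constant. We then join models of all depths, so that each penalty meets a depth at which it fails.

\subsubsection{An a priori estimate}
Here $\Sigma$ and $\Theta$ are the matrices of $\Gamma_T$.

\begin{lemma}\label{lem:apriori}
There is $c_0>0$, depending only on $\varepsilon,M,N,q$, such that the following holds if $\beta+\lambda+\delta\le c_0$. Let $\Theta'\succ0$ be supported on $\cA$, and put $E=\Theta'^{-1}-\Sigma$, $\Delta=\Theta'-\Theta$ and $b=\Delta_{LR}$. Suppose that $\|E\|_\infty\le3\lambda$, and that $|E_{ij}|\le2\lambda$ on $\cA$. Then:
\begin{enumerate}
\item[(i)] $|E_{ij}|\le\lambda/4$ outside $\cA$;
\item[(ii)] $\|b_w+E_w-H\mu_w(E)P_w\|_\infty\le\lambda$ for every right node $w$;
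\item[(iii)] $b=O(\lambda)$ and $\Delta_{LL}=b\Sigma_Rb^\top+O(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the two exact identities
\begin{equation}\label{ids}
\Delta=-\Theta E\Theta-\Theta E\Delta,\qquad\Theta E=-\Delta\Sigma-\Theta E\Delta\Sigma .
\end{equation}

\emph{Size of the columns.} The first identity and (F1) give, for each $j$,
\begin{equation}\label{column}
\max_i|\Delta_{ij}|\le O(\lambda)\Big(1+\sum_i|\Delta_{ij}|\Big).
\end{equation}
Call a variable \emph{light} if it belongs to $R$ or to a left leaf. A light variable $j$ has $O(1)$ neighbors in $\cA$. For small $\lambda$, \eqref{column} then shows that column $j$ of $\Delta$ has sum $O(\lambda)$. In particular $b=O(\lambda)$. Any variable $j\in L$ has $O(q^T)$ neighbors in $R$ and $O(1)$ neighbors in $L$. So the rows of $b$ have sums $O(\lambda q^T)$. Applying \eqref{column} again, the columns of $\Delta_{LL}$ have sums $O(\lambda+\delta)$.

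\emph{Columns in $R$.} In these columns $\Theta E\Delta=O(\lambda^2)$. By \eqref{ids} and (F1),
\begin{equation}\label{Rcols}
b=-\Theta_LE_{LR}\Theta_R+O(\beta\lambda+\lambda^2),\qquad
\Delta_{RR}=-\Theta_RE_{RR}\Theta_R+O(\beta\lambda+\lambda^2).
\end{equation}

\emph{The block $L\times L$.} The first identity in \eqref{ids} gives
\[
\Delta_{LL}=-(\Theta E\Theta)_{LL}-(\Theta E)_{LL}\Delta_{LL}-(\Theta E)_{LR}\,b^\top .
\]
The first term is $-\Theta_LE_{LL}\Theta_L+O(\beta\lambda)$, and the second is $O(\lambda^2+\lambda\delta)$. For the third, note that the columns of $\Sigma$ indexed by $R$ are supported on light variables. The second identity in \eqref{ids} therefore gives
\[
-(\Theta E)_{LR}=b\Sigma_R-\beta\Delta_{LL}B_{LR}+O(\lambda^2).
\]
We multiply on the right by $b^\top$. The remainder becomes $O(\lambda^2\cdot\lambda q^T)=O(\lambda\delta)$. The matrix $\Delta_{LL}B_{LR}$ is $O(\lambda)$, because $B$ only involves leaves, and it is supported on the columns of right leaves. Each row of $b$ has $O(1)$ non-zero entries in those columns, so this term becomes $O(\lambda^2)$. Setting $a=\Delta_{LL}-b\Sigma_Rb^\top$, we have shown that
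\begin{equation}\label{Lblock}
a=-\Theta_LE_{LL}\Theta_L+O\big(\lambda(\beta+\lambda+\delta)\big).
\end{equation}
This completes the proof of (iii). The matrix $b\Sigma_Rb^\top$ is supported on $\cC$, by (F2) and because $f$ maps parents to parents. Hence $a$ is supported on $\cC$ too.

\emph{Conclusion.} Multiply \eqref{Rcols} and \eqref{Lblock} on both sides by $\Sigma_L$ or $\Sigma_R$, as appropriate. If $c_0$ is small enough, the three matrices
\[
\Sigma_La\Sigma_L,\qquad\Sigma_R\Delta_{RR}\Sigma_R,\qquad\Sigma_Lb\Sigma_R
\]
differ from $-E_{LL}$, $-E_{RR}$ and $-E_{LR}$ by at most $\lambda/(100H)$ in each entry. They are thus bounded by $3\lambda$ on $\cA$. By Lemmas~\ref{lem:within} and~\ref{lem:across}, they are bounded by $3\lambda/25$ outside $\cA$, and (i) follows. By \eqref{solve}, the left side of (ii) is at most
\[
\frac{45H\lambda}N+\frac{(1+4H)\lambda}{100H}\le\lambda .\qedhere
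\]
\end{proof}

\subsubsection{The graphical lasso on one model}

\begin{proposition}\label{prop:one}
The parameter $\beta$ and constants $\delta_0,\lambda_1\in(0,1/100]$ can be chosen, depending only on $\varepsilon,M,N,q$, so that the following holds for every $T\ge1$. Suppose that, in the model $\Gamma_T$,
\[
\lambda\le\lambda_1,\qquad\delta_0/q<\lambda^2q^T\le\delta_0,\qquad\|W\|_\infty\le3\lambda/4,\qquad\max_w|\bar W_w|\le\lambda/20 .
\]
Then $|(\hat\Theta_\lambda)_{i_\star j_\star}|\ge\delta_0/q$.
\end{proposition}

\begin{proof}
We take $\beta$ and $\delta_0$ small, and then $\lambda_1$ small in terms of both, so that Lemma~\ref{lem:apriori} applies. Let $Z^\circ$ be the symmetric matrix equal to $\sign(P_w)$ on the link of each $w$, and to zero outside the links and their transposes. Let $Y$ be the restriction of $W+\lambda Z^\circ$ to $\cA$. For $t\in[0,1]$, we minimize
\[
\tr\big((\Sigma+tY)\Theta'\big)-\log\det\Theta'+t\lambda\sum_{(i,j)\in\cC,\ i\ne j}|\Theta'_{ij}|
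\]
over positive definite matrices $\Theta'$ supported on $\cA$.

The part of $Y$ on $\cC$ has row sums $O(\lambda)$. Its $L\times R$ block has column sums $O(\lambda)$ and row sums $O(\lambda q^T)$. Hence $\|Y\|_\op=O(\lambda+\sqrt\delta)$, and $\Sigma+tY\succeq I/4$ if $\delta_0$ and $\lambda_1$ are small. The criterion is then strictly convex and coercive, uniformly in $t$. Its minimizer $\Theta_t$ depends continuously on $t$, and $\Theta_0=\Theta$.

Let $E_t=\Theta_t^{-1}-\Sigma$. The optimality conditions state that $E_t=t(W+\lambda Z^\circ)$ on the links, and that $E_t=t(W+\lambda Z_t)$ on $\cC$, where $Z_t$ is related to $\Theta_t$ as in \eqref{kkt}. In particular $E_t$ is bounded by $2\lambda$ on $\cA$. By Lemma~\ref{lem:apriori}(i), the bound $\|E_t\|_\infty\le3\lambda$ implies $\|E_t\|_\infty\le2\lambda$. As $E_0=0$, continuity shows that the latter holds on all of $[0,1]$. So Lemma~\ref{lem:apriori} applies to $\Theta'=\Theta_1$ and $E=E_1$.

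We now check that $\Theta_1$ satisfies \eqref{kkt}. On $\cC$ this holds by construction. Outside $\cA$, the matrix $\Theta_1$ vanishes and $|E_{ij}-W_{ij}|\le\lambda/4+3\lambda/4=\lambda$. It remains to check that $\Theta_1$ has the signs of $P_w$ on the link of each $w$.
\begin{itemize}
\item If $w$ is a leaf, this block is $\beta P_w/(6\sqrt m(1-\beta^2))+O(\lambda)$. It has the signs of $P_w$ if $\lambda_1$ is small in terms of $\beta$.
\item Otherwise the block is $b_w$. Each child $w'$ of $w$ has $\bar E_{w'}=\lambda/9+\bar W_{w'}\ge\lambda/20$. By Lemma~\ref{lem:apriori}(ii) and \eqref{param}, for each entry $(i,j)$ of the link,
\begin{equation}\label{signs}
\sign(P_w)_{ij}\,(b_w)_{ij}\ge H\lambda/20-2\lambda-\lambda\ge\lambda .
\end{equation}
\end{itemize}
Therefore $\hat\Theta_\lambda=\Theta_1$.

The left root is linked only to the $q^T$ right roots, and $\Sigma_R$ is the identity on their variables. So
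\[
(b\Sigma_Rb^\top)_{i_\star j_\star}=\sum_jb_{i_\star j}\,b_{j_\star j},
\]
where $j$ ranges over these $3q^T$ variables. All right roots have label $0$. By \eqref{signs}, every term of the sum has the sign of $\pi_0(i_\star)\pi_0(j_\star)$ and has modulus at least $\lambda^2$. By (F3) and Lemma~\ref{lem:apriori}(iii),
\[
|(\hat\Theta_\lambda)_{i_\star j_\star}|\ge3\lambda^2q^T-O(\lambda)\ge\delta_0/q,
\]
provided $\lambda_1$ is small in terms of $\delta_0$.
\end{proof}

\subsubsection{Joining models at a vertex}
The next lemma extends the screening rule to weakly correlated cut vertices. It is in the spirit of the closed forms obtained by \cite{FS19} for acyclic supports.

\begin{lemma}\label{lem:glue}
Let $\Sigma$ have unit diagonal and off-diagonal coefficients of modulus at most $1/100$. Let the set of variables be $I_1\cup I_2$, with $I_1\cap I_2=\{x\}$, and suppose that $I_1$ and $I_2$ are conditionally independent given $x$. If $\frac43\|W\|_\infty\le\lambda\le1/100$, then the off-diagonal coefficients of $\hat\Theta_\lambda$ on $I_1$ are those of the graphical lasso computed from the variables in $I_1$.
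\end{lemma}

\begin{proof}
Let $\hat\Theta^1$ and $\hat\Theta^2$ be the solutions on $I_1$ and $I_2$. Their inverses both have the entry $S_{xx}$ at $(x,x)$. We combine these inverses into a matrix $\hat\Sigma$ by setting $\hat\Sigma_{ij}=\hat\Sigma_{ix}\hat\Sigma_{xj}/S_{xx}$ for $i\in I_1\setminus\{x\}$ and $j\in I_2\setminus\{x\}$. This matrix is positive definite. Its inverse is the sum of $\hat\Theta^1$ and $\hat\Theta^2$, padded with zeros, minus $1/S_{xx}$ at $(x,x)$.

For such $i$ and $j$ we have $\Sigma_{ij}=\Sigma_{ix}\Sigma_{xj}$. Moreover, $\hat\Sigma_{ix}$ and $\hat\Sigma_{xj}$ are within $2\lambda$ of $\Sigma_{ix}$ and $\Sigma_{xj}$, and $|1/S_{xx}-1|\le\lambda$. Hence
\[
|\hat\Sigma_{ij}-\Sigma_{ij}|\le\frac{4\lambda}{100}+4\lambda^2+\Big(\frac3{100}\Big)^2\lambda\le\frac\lambda4 .
\]
So $|\hat\Sigma_{ij}-S_{ij}|\le\lambda$, and \eqref{kkt} holds.
\end{proof}

\subsubsection{Conclusion}
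Decreasing $\lambda_1$ if necessary, we assume that $\lambda_1^2q\le\delta_0$. Let $T^\star$ be the largest integer such that $\Gamma_1,\ldots,\Gamma_{T^\star}$ have at most $k-2$ variables in total. Since $\Gamma_T$ has $O((NMq)^T)$ variables, the last condition in \eqref{param} gives $q^{T^\star}\ge k^{1-\alpha}$ when $k\ge k_0$.

\emph{The model.} Choose a variable $x_T$ in each $\Gamma_T$. Add new variables $x_{T^\star+1},\ldots,x_J$, so that there are $k$ variables in total. Let $(x_1,\ldots,x_J)$ be a Gaussian Markov chain with unit variances and correlation $\rho$ between consecutive terms, where
\[
0<\rho\le\min\Big(\frac{\lambda_1}4,\ \frac{\delta_0}{2q},\ \frac{\varepsilon}{10}\Big)
\]
is a constant. Given the chain, the models $\Gamma_T$ are completed independently, each from its conditional law given $x_T$. We finally add $p-k$ independent standard variables.

Each $\Gamma_T$ keeps its marginal law. All variances equal $1$, and all correlations have modulus at most $1/100$. Let $\Theta_{\rm ch}$ be the tridiagonal precision matrix of the chain. The precision matrix of the whole model is the direct sum of those of the $\Gamma_T$ and of an identity matrix, plus $\Theta_{\rm ch}-I$ on the variables of the chain. As $\|\Theta_{\rm ch}-I\|_\op\le3\rho$, property (a) holds. Property (b) follows from (F1), for a small enough $c\le\rho$.

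\emph{The noise.} Let $t=\frac94\sqrt{\log p/n}$, and consider the event
\[
\mathcal E=\big\{\|W\|_\infty\le t,\ \text{ and }\ |e_{f(w)}^\top We_w|\le t\ \text{ for every right node $w$ of every $\Gamma_T$}\big\}.
\]
The projections of an observation on $e_{f(w)}$ and $e_w$ have unit variances and are uncorrelated. By \eqref{bernstein} and $n\ge C_0\log p$, each constraint on a diagonal entry fails with probability at most $2p^{-6/5}$, and each other constraint with probability at most $2p^{-12/5}$. Hence $\mathbb P(\mathcal E)\ge1-6p^{-1/5}$. On $\mathcal E$, for all $\lambda\ge3\sqrt{\log p/n}$,
\[
\|W\|_\infty\le\frac{3\lambda}4,\qquad|\bar W_w|\le\frac{t}{3\sqrt m}\le\frac\lambda{20}.
\]
We now work on $\mathcal E$. By the screening rule, the $p-k$ isolated variables may be ignored.

\emph{First case: $\lambda>\lambda_1$.} The correlations of $x_J$ with the other variables have modulus at most $\rho\le\lambda/4$. By the screening rule, $x_J$ is isolated in $\hat\Theta_\lambda$. The true edge $(x_{J-1},x_J)$, whose coefficient has modulus at least $\rho$, is thus estimated by zero. Both inequalities in \eqref{low} hold.

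\emph{Second case: $3\sqrt{\log p/n}\le\lambda\le\lambda_1$.} Let $T$ be the integer such that $\delta_0/q<\lambda^2q^T\le\delta_0$. Then $T\ge1$. Also $q^T\le n/\log p\le k^{1-\alpha}$, so $T\le T^\star$. We apply Lemma~\ref{lem:glue} at the vertex $x_T$, and then Proposition~\ref{prop:one}. They show that the pair $(i_\star,j_\star)$ of $\Gamma_T$, which is not an edge, has an estimated coefficient of modulus at least $\delta_0/q\ge2\rho$. This gives the first inequality in \eqref{low}.

We also apply Lemma~\ref{lem:glue} with $I_1=\{x_{J-1},x_J\}$. For two variables, the fitted covariance is the sample covariance soft-thresholded at $\lambda$, which here has modulus at most $\rho$. The diagonal entries of $S$ are at least $0.99$. So the true edge $(x_{J-1},x_J)$ has an estimated coefficient of modulus at most $\rho/(0.99^2-\rho^2)\le2\rho$. This gives the second inequality in \eqref{low}. \qed

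\subsection{Arbitrary penalties: proof of Corollary~\ref{cor:all}}\label{app:cor}

Take the model of Theorem~\ref{thm:lower} with $k=\lfloor p/2\rfloor$, $\varepsilon_0=1/2$, and $\alpha/2$ in place of $\alpha$. Multiply its $p-k$ isolated variables by $\sqrt K$, where $K=72/\alpha$. For large $p$, the range of $n$ in the corollary is contained in that of the theorem. Let $\mathcal E$ be the event above for the variables before rescaling, and let $\lambda'=3\sqrt{K\log p/n}$.

Suppose first that $\lambda\ge\lambda'$. On $\mathcal E$, the sample covariances between the connected component and the other variables have modulus at most $\sqrt K\,t\le\lambda$. By the screening rule, the estimate on the component is the one studied above. Hence $\|\hat\Theta_\lambda-\Theta\|_\op\ge\|\hat\Theta_\lambda-\Theta\|_\infty\ge c$.

Suppose now that $\lambda<\lambda'$. Fix an isolated variable $i$. On $\mathcal E$ we have $S_{ii}\ge K/2$. Given the observations of variable $i$, the entries $S_{ij}$ for the other isolated variables $j$ are independent and normal, with mean zero and variance $KS_{ii}/n$. When $S_{ii}\ge K/2$, each has modulus at least $2\lambda'$ with probability at least
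\[
\mathbb P\Big(|\xi|\ge\sqrt{72\log p/K}\Big)=p^{-\alpha/2-o(1)},\qquad\xi\sim\mathcal N(0,1).
\]
With probability tending to one, there are therefore at least $p^{1-2\alpha/3}$ such indices $j$. For each of them, \eqref{kkt} gives $|(\hat\Sigma_\lambda)_{ij}|\ge\lambda'$. So, for all $\lambda<\lambda'$ at once,
\[
\|\hat\Sigma_\lambda\|_\op^2\ge p^{1-2\alpha/3}\lambda'^2\ge p^{\alpha/3}.
\]
The smallest eigenvalue of $\hat\Theta_\lambda$ is then at most $p^{-\alpha/6}$, while that of $\Theta$ is $1/K$. Hence $\|\hat\Theta_\lambda-\Theta\|_\op\ge1/(2K)$ for large $p$. The corollary follows with $\kappa=K$ and with $c$ replaced by $\min(c,1/(2K))$. \qed

\end{document}
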